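# Discontinuous control transition in a temporally random Stavskaya automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong temporal randomness makes the absorbing-state transition of Stavskaya's automaton discontinuous. The automaton has been used to identify the universality class of a control transition in a random classical spin chain, with simulations giving a continuous transition and finite exponents. We treat the same family of noise distributions when its amplitude is close to its largest possible value. The stationary activity jumps from zero to nearly one, and the critical point belongs to the active phase. Critical clusters spread ballistically, and the correlation time diverges faster than any power. Thus $\beta=\delta=0$, $z=1$ and $\nu_t=\infty$. The jump also excludes, in this model, the logarithmic decay of the critical activity predicted by the infinite-noise theory. The main tool is a new inequality for planar directed percolation that holds in every time-dependent environment.

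---

A chaotic system that is repeatedly pushed toward an unstable fixed point can undergo an absorbing-state transition. Shmalo, Pixley, Kulkarni, Gopalakrishnan and Huse [1] recently studied such a transition in a spin chain with temporally random couplings. They found that the activity vanishes continuously while the leading Lyapunov exponent jumps. Their exponents matched those they measured in a temporally random Stavskaya automaton, and they assigned both models to one universality class, temporally random directed percolation (DP).

The nature of that class is unsettled. Clean DP dies out at its critical point [2] and is unstable to temporal randomness by a Harris-type criterion [3]. Jensen found power laws with disorder-dependent exponents [4]. Vojta and Hoyos [5], and Barghathi, Vojta and Hoyos [6], derived a Kosterlitz–Thouless flow from a strong-noise renormalization group (RG) and supported it with simulations. They predicted $z=1$, $\nu_t=\infty$, and a continuous transition with critical activity decaying as $1/\ln t$. Rigorous work has established survival when unfavorable time steps are rare [7,8] or are themselves critical [9]. We know of no rigorous result on the order of the transition.

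Here we determine that order for the automaton of Ref. [1] at large noise amplitude. We show that the stationary activity is either zero or close to one, and then pass to the critical point by continuity at finite times. This strategy follows Aizenman and Newman's treatment of $1/r^2$ percolation [10], although our model has only nearest-neighbor interactions and independent time steps.

***Model and observables:*** Site $x\in\mathbb Z$ is active at time $t$ if $x$ or $x-1$ was active at time $t-1$ and $(x,t)$ is *open*. Given the environment $\omega=(\varepsilon_t)_{t\ge1}$, sites are open independently with probability $p_t=1-\varepsilon_t$. We take

$$\varepsilon_t=a\,U_t^{\,n},\qquad b=1-a=e^{-K},\tag{1}$$

with $U_t$ independent and uniform on $[0,1]$. The transition is tuned by $n>0$, and the mean control strength is $\bar\varepsilon=a/(n+1)$. Reference [1] simulates $a=1/2$. We write $P_\omega,E_\omega$ at fixed environment and $\mathbb P,\mathbb E$ for the full average. The letters $c,C$ denote positive absolute constants.

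We call the sites at one time a *layer*. A *crossing* of a block $I$ of consecutive layers is a path with one site per layer and steps $0$ or $+1$. It is open if all its sites are. Two paths cannot exchange order without meeting. At fixed $\omega$, define:

- $\sigma(I)$, the probability that an open crossing starts at a given site;
- $\rho(I)$, the probability that an open crossing ends at a given site;
- $N(I)$, the mean number of endpoints of open crossings starting in $\{0,1\}$.

All three equal $1$ for an empty block. A subscript $t$ means $I=(0,t]$. Thus $\rho_t$ is the density evolved from the fully active state, and $N_t$ is the mean size of the cluster grown from a *seed* at $(0,0)$. By time reversal, $\rho_t$ and $\sigma_t$ have the same law. The activity is

$$\theta_t=\mathbb E\rho_t=\mathbb E\sigma_t,\qquad u_t=1-\theta_t .$$

It decreases in $t$ to a limit $\theta_\infty$. At finite $t$ it is continuous and nondecreasing in $n$.

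For consecutive blocks $I,J$,

$$\sigma(IJ)\ge\sigma(I)\sigma(J),\qquad \max\{\sigma(I)N(J),\,N(I)\rho(J)\}\le N(IJ)\le N(I)N(J).\tag{2}$$

The bounds containing $\sigma$ follow by keeping one survivor at the junction, and the upper bound is a union bound. For the remaining bound, let $A$ be the cluster at the junction and $B$ the set of ancestors there of the final site $0$. Translation invariance gives $N(IJ)=E_\omega|A-B|\ge N(I)\rho(J)$.

We also use $\sigma_t,\rho_t\le N_t\le(t+1)p_t$ and $N_t\ge p_tN_{t-1}$. Equation (2) gives $u_{s+t}\le u_s+u_t$, with $u_1=\bar\varepsilon$, and Markov's inequality gives $\mathbb P(\sigma_t<1/2)\le2u_t$.

Finally, let $D_t$ be the leftmost active site when the initial state is $[0,\infty)$. It is nondecreasing in $t$. Refill $[D_s,\infty)$ at time $s$ and call the subsequent displacement of the edge $D_{s,t}$. Then, as in clean DP [11],

$$D_t\ge D_s+D_{s,t}.\tag{3}$$

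Under $\mathbb P$, the process $(D_{s,s+k})_{k\ge0}$ is a copy of $(D_k)_{k\ge0}$ independent of the first $s$ layers.

***Critical properties:*** In the absorbing phase, define the correlation time $\xi_t$ as the first time at which the activity falls below $1/2$.

**Theorem.** *There is $a_0<1$ such that, for every $a\in[a_0,1)$, the model (1) has a critical point $n_c$ with $cK^2\le n_c\le CK^2$ and the following properties.*

*(i) $\theta_\infty=0$ for $n<n_c$, while $\theta_\infty\ge1-C/K>0$ for all $n\ge n_c$, including $n=n_c$.*

*(ii) At $n=n_c$, for all $t$ and all $x>0$,*
$$\mathbb EN_t\ge(1-C/K)(t+1),\qquad \mathbb P(\rho_t<1/x)\le16/x .$$

*(iii) For all sufficiently small $\Delta=(n_c-n)/n_c>0$,*
$$\xi_t\ge\exp\!\big(c\,\Delta^{-1/7}\big).$$

Part (i) gives $\beta=\delta=0$. By (ii), a critical cluster fills most of its light cone on average, so the spreading exponent is $z=1$. Part (iii) gives $\nu_t=\infty$, whereas the temporal Harris bound requires only $\nu_t\ge2$. Table I compares these values with earlier ones.

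| Model | Critical activity | $\beta$ | $\nu_t$ | $z$ |
|---|---|---|---|---|
| Spin chain, numerical [1] | $t^{-0.11}$ | 0.23(2) | 2.24(15) | 1.34(15) |
| Automaton, $a=1/2$, numerical [1] | $t^{-0.105}$ | 0.236(6) | 2.25(5) | 1.45(5) |
| Strong-noise RG [5,6] | $1/\ln t$ | 1/2 | $\infty$ | 1 |
| Automaton, $a\ge a_0$, proved here | $\ge1-C/K$ | 0 (jump) | $\infty$ | 1 |

*Table I. Critical behavior with temporal randomness in one dimension.*

***Origin of the jump:*** The proof rests on five lemmas, proved in the End Matter and Supplemental Material. The first three hold for any i.i.d. environment with $p_t>0$.

**Lemma 1 (thinning).** *Fix $\omega$, a finite interval $W$ in layer $1$, and $t\le T$. Let $S$ be the probability of an open crossing of $(0,T]$ from $W$. Let $X$ count the sites of layer $t$ that lie on such a crossing. If $p_t$ is multiplied by $r\in(0,1]$, the new crossing probability $S'$ satisfies*

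$$\frac1{S'}\le\frac1S+\frac{1-r}{r\,E_\omega X}.\tag{4}$$

Apply this with $t=T$, starting from a fully open last layer. Let $S_t$ be the probability of crossing $(0,t]$ from $W$, with $S_0=1$, and let $X_t$ be the number of endpoints. For $W=\{0\}$ we have $E_\omega X_t\ge N_t/2$. Hence

$$\frac1{S_t}\le\frac1{S_{t-1}}+\frac{\varepsilon_t}{E_\omega X_t},\qquad \frac1{\sigma_t}\le\frac1{\sigma_{t-1}}+\frac{2}{N_t}.\tag{5}$$

Also $S_t\ge p_tS_{t-1}$. Equation (5) is a spatial counterpart of Agresti's bound for branching processes [12]. It says that the survival probability can fall abruptly only when the mean population is small.

We therefore say that a *collapse* occurs at time $t$ if $p_t\le1/2$ and $N_t\le1$. Let $\pi_T$ be the probability of a collapse by time $T$.

**Lemma 2.** *There are absolute constants $\delta_0,C_0>0$ such that $u_T\le\delta_0$ implies $u_T\le C_0(\bar\varepsilon+\pi_T)$.*

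**Lemma 3.** *If $\theta_\infty>0$, then $\mathbb E[1/N_\tau;\,\tau<\infty]\le1$ for every stopping time $\tau\ge1$ of the environment.*

This is analogous to Lundberg's inequality in ruin theory. It holds throughout the active phase, however close to the transition. For large $K$, a collapse typically leaves $N_t$ far below $1$, so Lemma 3 forces collapses to be rare.

**Lemma 4.** *In the model (1) with $K$ large, $\theta_\infty>0$ implies*
$$n\ge K^2/30,\qquad \pi_\infty\le 12/K+360\,n/K^3 .$$

**Lemma 5.** *There is $C_1$ such that $\theta_\infty>0$ for $K$ large and $n\ge C_1K^2$.*

*Proof of part (i).* Set $n_c=\inf\{n:\theta_\infty>0\}$. Lemmas 4 and 5 place it in $[K^2/30,\,C_1K^2]$.

Take any $n\le C_1K^2$ with $\theta_\infty>0$. By Lemma 4, $\bar\varepsilon+\pi_\infty\le C/K$. For large $K$, both $\bar\varepsilon$ and $C_0(\bar\varepsilon+\pi_\infty)$ are then at most $\delta_0/2$.

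If $u_T\le\delta_0/2$, then $u_{T+1}\le u_T+\bar\varepsilon\le\delta_0$. Lemma 2 improves this to $u_{T+1}\le C_0(\bar\varepsilon+\pi_\infty)\le\delta_0/2$. Induction from $u_0=0$ gives $u_T\le C/K$ for every $T$.

Monotonicity extends the bound to all $n>n_c$. Each $u_T$ is continuous in $n$, so it also holds at $n_c$. ∎

Parts (ii) and (iii) are proved in the Supplemental Material.

***Discussion:*** At large amplitude the transition has mixed order: the activity jumps and the correlation time diverges. The finite exponents of Ref. [1] therefore cannot describe the family (1) at all amplitudes. Either they are effective exponents of a slow crossover, or the critical behavior changes between $a=1/2$ and $a=1$.

Our proof does not decide between these alternatives. It requires $a$ near $1$, and we have not computed $a_0$. It also makes no claim about the spin chain or its Lyapunov exponent. If that chain is governed by the critical point found here, its activity must jump as well.

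The theorem confirms the RG predictions $z=1$ and $\nu_t=\infty$ in this model, but contradicts $\beta=1/2$ and the $1/\ln t$ decay. Reference [6] obtains those two from the ansatz that the distribution of $-\ln\rho_t$ broadens in proportion to $\ln t$. Part (ii) shows that this distribution instead has an exponential tail, uniformly in time.

Heuristically, the RG flow itself is compatible with a jump. On its critical trajectory the decimation fugacity falls as $\Gamma^{-2}$ with the logarithmic scale $\Gamma$, so the total loss of activity over all scales converges. The flow also suggests that the exponent $1/7$ in (iii) can be raised to $1/2$. Proving this, and reaching weak randomness, remain open.

---

## End Matter

### The thinning inequality

We prove Lemma 1 using the resampling chain of van den Berg, Häggström and Kahn [13]. Andjel and Gray [14] also used this chain to compare extremal paths.

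Let $\phi(y)$ be the probability that site $y$ of layer $t$ is counted by $X$. When $\phi(y)>0$, let $\mu_y$ be the law conditioned on that event. Let $X_-$ and $X_+$ be the numbers of counted sites to the left and right of $y$. Fix $k\ge0$ and put

$$f(y)=\mu_y(X_-\ge k),\qquad g(y)=\mu_y(X_+=0).$$

We claim that

$$\mu_y(X_-\ge k,\ X_+=0)\ge f(y)g(y),\qquad f\text{ and }g\text{ are nondecreasing}.\tag{EM1}$$

*The chain.* Let $\Pi$ be the finite set of crossings from $W$ through $y$. It is closed under pointwise minimum and maximum. One round has two steps.

1. Find the rightmost open path $\gamma\in\Pi$. Resample the sites strictly to its left from a fresh configuration $\zeta$.
2. Find the leftmost open path $\gamma'\in\Pi$. Resample the sites strictly to its right from a fresh configuration $\zeta'$.

The event that $\gamma$ is rightmost does not involve sites to its left, and similarly for $\gamma'$. Both steps therefore preserve $\mu_y$. When $\zeta$ is fully open on the finite relevant region, the chain forgets its initial state. Hence it converges to $\mu_y$.

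Write $\zeta\cup\gamma$ for $\zeta$ with the sites of $\gamma$ opened. Then $\gamma'$ is the leftmost open path of $\Pi$ in $\zeta\cup\gamma$. After the round, $X_-$ equals its value in $\zeta\cup\gamma$, because any crossing through a site left of $y$ can be replaced by its minimum with $\gamma'$. Likewise, $X_+$ and the next rightmost path are those of $\zeta'\cup\gamma'$.

*Monotonicity.* Compare with a second chain, marked by tildes, that has the same $y$ and satisfies

$$\tilde W\in\{W,W-1\},\qquad\tilde\gamma\le\gamma,\qquad\tilde\zeta\supseteq\zeta,\qquad\tilde\zeta'\subseteq\zeta'.$$

Let $\kappa$ be a crossing from $W$ that is open in $\zeta\cup\gamma$. Then $\min(\kappa,\tilde\gamma)$ starts in $\tilde W$. Its sites off $\tilde\gamma$ lie strictly left of $\gamma$, so it is open in $\tilde\zeta\cup\tilde\gamma$. Thus $\tilde\gamma'\le\gamma'$ and $\tilde X_-\ge X_-$. The mirror argument, using maxima with $\gamma'$, gives $\tilde X_+\le X_+$ and orders the next rightmost paths. The comparison therefore persists through all rounds.

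Take first $\tilde W=W$. From a fixed start, both $\{X_-\ge k\}$ and $\{X_+=0\}$ are increasing in all the fields $\zeta$ and decreasing in all the fields $\zeta'$. Harris's inequality [15] states that increasing events in independent variables are positively correlated. Letting the number of rounds grow gives the first claim in (EM1).

Next take $\tilde W=W-1$, and start each chain from its leftmost possible path. This shift is equivalent to $y\to y+1$, which proves the second claim.

*Summation.* Counting sites by their rank gives

$$\sum_y\phi=E_\omega X,\qquad\sum_y\phi g=S,\qquad\sum_y\phi f=E_\omega(X-k)^+ .$$

By (EM1) and Chebyshev's inequality for similarly ordered sequences,

$$P_\omega(X>k)\ge\sum_y\phi fg\ge\frac{S\,E_\omega(X-k)^+}{E_\omega X}.$$

A crossing remains after thinning exactly when one of the $X$ counted sites is retained. Therefore

$$S'=r\sum_{k\ge0}(1-r)^kP_\omega(X>k)\ge\frac{S}{E_\omega X}\Big(E_\omega X-\frac{1-r}{r}S'\Big).$$

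Dividing by $SS'$ gives (4). ∎

### Collapses in the active phase

*Proof of Lemma 3.* If $\theta_\infty>0$, then with positive probability $D_t\le t$ for all $t$. By (3), $D_{kT}$ is at least a sum of $k$ independent copies of $D_T$. The law of large numbers gives $\mathbb ED_T\le T$.

On the other hand, $P_\omega(D_T<k)\le k\rho_T\le kN_T$. Summing the tail probabilities gives $E_\omega D_T\ge1/(2N_T)-1$. Hence $\mathbb E[1/N_T]\le2(T+1)$.

Let $w=\mathbb E[1/N_\tau;\tau\le T]$. Run the stopping rule $k$ times in succession. If every run takes at most $T$ layers, (2) bounds $N_{kT}$ by $kT+1$ times the product of the $k$ stopped values. The runs are independent, so

$$w^k\le(kT+1)\,\mathbb E[1/N_{kT}]\le2(kT+1)^2 .$$

Let $k\to\infty$ to get $w\le1$, and then let $T\to\infty$. ∎

*Proof of Lemma 4.* Suppose $n\ge1$. The density of $p_t$ is $(\varepsilon/a)^{1/n}/(n\varepsilon)$, where $\varepsilon=1-p_t$. It lies between $1/n$ and $2/n$ for $p_t\in[b,1/2]$.

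Call a layer *deep* if $p_t\le b^{2/3}$, and let $\tau_0$ be the first deep layer. For large $K$, we have $\mathbb P(\tau_0>b^{-1/4})\ge1/2$. Using $N_t\le(t+1)p_t$,

$$\mathbb E[1/N_{\tau_0};\,\tau_0\le b^{-1/4}]\ge\frac12\cdot\frac K{3n}\sum_{1\le t\le b^{-1/4}}\frac1{t+1}\ge\frac{K^2}{30n}.\tag{EM2}$$

On the event in (EM2), $N_{\tau_0}\le b^{1/3}$. Lemma 3 now gives $n\ge K^2/30$. Survival at $n<1$ is excluded by monotonicity.

Write $N_t=p_t/x_t$, where $x_t$ depends only on earlier layers, and put $y_t=\min(x_t,1/2)$. Let $\tau_1$ be the first collapse. Given the past, a collapse at $t$ has probability at most $2y_t/n$, and is impossible if $y_t<b$. We split $\pi_\infty=\sum_t\mathbb P(\tau_1=t)$ according to $y_t$.

*Case $y_t\ge b^{5/6}$.* Given the past and $\tau_1\ge t$, time $t$ contributes at least $y_tK/(6n)$ to $\mathbb E[1/N_{\tau_1};\tau_1<\infty]$. By Lemma 3, this case contributes at most $12/K$ to $\pi_\infty$.

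*Case $b\le y_t=x_t<b^{5/6}$.* Let $\tau_2\ge\tau_1$ be the first collapse at a deep layer, and set

$$Q=\sum_t\mathbb E[x_t;\ \tau_2\ge t,\ b\le x_t<b^{5/6}].$$

This case contributes at most $2Q/n$ to $\pi_\infty$.

On the event in the $t$th term, suppose that $b^{5/6}<p_t\le b^{2/3}$ and that the next deep layer $t'$ arrives within $b^{-1/4}$ steps. Then $1<N_t\le b^{-1/3}$, and $N_{t'}\le N_t\,N((t,t'])\le1$. Thus $\tau_2=t'$.

These events are disjoint for different $t$, because $t$ is the last deep layer before $\tau_2$. Lemma 3, (2) and (EM2) give

$$1\ge Q\cdot\frac K{6n}\cdot\frac{K^2}{30n}.$$

Hence $2Q/n\le360n/K^3$. ∎

---

## Supplemental Material

### Motion of the edges

We use the following standard fact [11]. If the seed's cluster is alive at time $t$, its edges agree with those of the processes started from $[0,\infty)$ and $(-\infty,0]$. Between its edges, it agrees with the process started from the full line. Both statements hold because paths that exchange order must meet. The reflection $x\to t-x$ exchanges the two edges.

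**Lemma S1.** *(a) $\mathbb EN_t\ge(1-6u_t)(t+1)$, and $\mathbb P(N_t<(t+1)/2)\le12u_t$.*

*(b) If $0<\lambda\le1$ and $u_T\le\lambda/64$, then*
$$\sum_{L\le T}\mathbb P(D_L\ge\lambda L)\le64u_T/\lambda,$$
*where $L$ runs over powers of two.*

*Proof.* We adapt Kuczek's break points [16]. Fix a horizon $H$. Call $t\le H$ *clean* if the site $(D_{t-1},t)$ starts an open crossing to layer $H$. Each time is unclean with probability at most $u_H$.

At a clean time, $D_t=D_{t-1}$, and $D_{t'}\le D_t+t'-t$ for $t\le t'\le H$. So if time $1$ is clean, $D_H$ is at most the number of unclean times. It follows that

$$\mathbb E\min(D_H,H)\le2Hu_H.\tag{S1}$$

For (a), count the sites of $[0,t]$ missing from the seed's cluster. Extinction contributes at most $(t+1)u_t$ to the mean. Each edge contributes at most $2tu_t$, by (S1). Sites inactive in the full-line process contribute at most $(t+1)u_t$. This proves the first bound, and Markov's inequality gives the second.

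For (b), call $s\in[0,T)$ *bad* if $D_{s,s+k}\ge\lambda k$ for some $1\le k\le T$. Each $s$ is bad with the same probability $h$. Scanning forward, cover the bad times by disjoint intervals $[s,s+k)$ of this kind.

By (3), $\lambda$ times the number of bad times is at most $\min(D_{2T},2T)$. Equation (S1) and $u_{2T}\le2u_T$ then give $h\le8u_T/\lambda$. That is,

$$\mathbb P(D_t\ge\lambda t\text{ for some }1\le t\le T)\le8u_T/\lambda .$$

The variables $D_{L,2L}$, for $L=1,2,4,\dots$, are independent and have the laws of $D_L$. If $D_{L,2L}\ge\lambda L$, then $D_{2L}\ge(\lambda/2)\,2L$. The union of these events over $L\le T$ therefore has probability at most $32u_T/\lambda\le1/2$.

When a union of independent events has probability at most $1/2$, the sum of their probabilities is at most twice that of the union. This proves (b). ∎

### Extinction is controlled by collapses

We prove Lemma 2. We may assume $\pi_T\le1/2$, since otherwise the claim is trivial. Let $j$ be a large power of two, chosen below, and put $M=16j$.

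For each $\ell=4,8,16,\dots$ with $M\ell<T$, divide $(M\ell,2M\ell]$ into $M$ slabs $(t,t+\ell]$. Put $L=2\ell$. Let $V_L$ be the probability, at fixed $\omega$, that no open crossing of $L$ layers starts from $L$ given consecutive sites. Then

$$\mathbb EV_L\le\mathbb P(D_L\ge L).\tag{S2}$$

*Step 1: death in one slab.* Set $g=\ell/4$. Consider the processes started at time $0$ from $[x,\infty)$ and from $(-\infty,x]$, for all $x\in g\mathbb Z\cap[-t,t]$. Let $G$ be the event that, at time $t$, their edges are respectively less than $x+g$ and greater than $x+t-g$. Then

$$\mathbb P(G^c)\le2(16M+1)\,\mathbb P(D_{2M\ell}\ge\ell/4).$$

On $G$, each such $x$ has two open paths from time $0$ to time $t$. One stays in $[x,x+g)$. Along the other, position minus time stays in $(x-g,x]$.

Suppose that $G$ holds and the seed's cluster is alive at time $t$. Let $\kappa$ be an open crossing of $(t-\ell,t+\ell]$ starting in $[t/4,t/2]$. Among its first $4g-1$ steps, at least $2g$ are of the same type. It therefore meets one of the paths just described.

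So its site at time $t$ is active in the full-line process. That site lies in $[g,t-g]$, between the edges of the seed's cluster, and hence belongs to the cluster. The cluster thus survives the slab whenever such a $\kappa$ exists.

The interval $[t/4,t/2]$ contains $j$ intervals of $L$ sites whose crossings use disjoint sets of sites. Hence the probability that no $\kappa$ exists is at most $\mathbb EV_L^j$.

The event $G$ depends only on layers up to $t$. Given those layers, a living cluster dies in the slab with probability at most $u_T$. Therefore

$$\mathbb P(\text{death in }(t,t+\ell])\le u_T\,\mathbb P(G^c)+\mathbb EV_L^j.\tag{S3}$$

*Step 2: failure of many independent attempts.* Use (5) with $|W|=L$, so that $S_L=1-V_L$. We have

$$\mathbb EV_L^j\le(7/8)^{j-1}\,\mathbb EV_L+\mathbb P(S_L<1/8).$$

Let $\tau$ be the first time at which $S_t<1/2$. Then $\mathbb P(\tau\le L)\le2\mathbb EV_L$.

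If $S_\tau\ge1/4$, the event $S_L<1/8$ requires $\sigma((\tau,L])<1/2$. This has conditional probability at most $2u_T$.

If $S_\tau<1/4$, then $p_\tau<1/2$, and (5) gives $E_\omega X_\tau<1/2$. Let $o_L$ be the probability that some $t\le L$ has both $p_t<1/2$ and $E_\omega X_t<1/2$. We obtain

$$\mathbb EV_L^j\le\big[(7/8)^{j-1}+4u_T\big]\mathbb EV_L+o_L.\tag{S4}$$

Place the event defining $o_L$ on the block $(L-2,2L-2]$, with $W=[0,L-1]$. The seed's cluster enters this block inside $W$, so the event implies a collapse by time $T$. These blocks are disjoint for different $L$, so the events are independent. Hence

$$\sum_Lo_L\le2\pi_T.\tag{S5}$$

*Step 3: summation.* The quantity $u_T$ is at most $\bar\varepsilon$ plus the probability that the seed's cluster dies by time $T$. Death by time $4M$ has probability at most $4M\bar\varepsilon$.

Sum (S3) over all slabs and use (S2), (S4) and (S5). Apply Lemma S1(b) with $\lambda=1$, and again with $\lambda=1/(8M)$ and horizon $2T$. For $u_T\le1/(1024M)$ this gives

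$$u_T\le(4M+1)\bar\varepsilon+2M\pi_T+64M(7/8)^{j-1}u_T+CM^3u_T^2 .$$

Fix $j$ so that $64M(7/8)^{j-1}\le1/4$. Then fix $\delta_0\le1/(1024M)$ so that $CM^3\delta_0\le1/4$. The last two terms can be absorbed on the left. ∎

### Existence of the active phase

**Lemma S2.** *Let $1/2\le q\le2$ and $\Lambda\ge1$. Suppose that $u_T\le1/24$ and $\mathbb E(\sigma_T^{-q}-\Lambda)^+\le1/16$. Put $m=\mathbb E\sigma_T^{-q}$ and $j=\lceil\log_2(16\Lambda)\rceil$. Then*

$$\mathbb EN_t^{-q}\le2j(4j)^qm^2\,t^{-q}\qquad(1\le t\le T).$$

*Proof.* For $t<2j$, use $N_t\ge\sigma_t$. Otherwise, split $(0,t]$ into a first block $I$ of $\lceil t/2\rceil$ layers and a second block $J$.

Choose $j$ disjoint stretches of $\lfloor t/(2j)\rfloor$ layers in $J$. Call a stretch good if its value of $N$ is at least $t/(4j)$. By Lemma S1(a), the stretches are independently good with probability at least $1/2$.

If a given stretch is good, (2) gives

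$$N_t\ge\sigma(\text{earlier layers})\,\frac t{4j}\,\rho(\text{later layers}).$$

The two random factors are independent. These cases contribute at most $j(4j/t)^qm^2$ to $\mathbb EN_t^{-q}$.

If no stretch is good, use $N_t\ge N(I)\rho(J)$ and

$$\mathbb E[\rho(J)^{-q};\ \text{no good stretch}]\le\Lambda2^{-j}+1/16\le1/8 .$$

Thus $Z(t)=t^q\,\mathbb EN_t^{-q}$ satisfies $Z(t)\le j(4j)^qm^2+\tfrac12Z(\lceil t/2\rceil)$. Induction on $t$ completes the proof. ∎

*Proof of Lemma 5.* Take $q=1+1/K$. We show by induction on $T$ that

$$u_T\le\min(\delta_0/2,\,1/24),\qquad\mathbb E(\sigma_T^{-q}-4)^+\le1/16.\tag{S6}$$

This holds at $T=0$. Assume it at $T$, so that $m\le5$. Lemma S2 gives $\sum_{t=0}^T\mathbb EN_t^{-q}\le CK$. The density bound for $p_t$ gives $\mathbb E[p_t^{-q};p_t\le1/2]\le CK/n$. Since $N_t\ge p_tN_{t-1}$,

$$B:=\sum_{t=1}^{T+1}\mathbb E[N_t^{-q};\,p_t\le1/2]\le CK^2/n .$$

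We have $\pi_{T+1}\le B$ and $u_{T+1}\le u_T+\bar\varepsilon\le\delta_0$. Lemma 2 therefore gives $u_{T+1}\le CK^2/n$.

Let $\tau$ be the first time at which $\sigma_t<1/2$. Either $\sigma_\tau\ge1/4$, or else $p_\tau<1/2$ and (5) gives $1/\sigma_\tau\le4/N_\tau$. Hence

$$\mathbb E[\sigma_\tau^{-q};\,\tau\le T+1]\le32u_{T+1}+16B .$$

If $\tau>T+1$, then $\sigma_{T+1}^{-q}\le4$. Otherwise at most $T$ layers remain after $\tau$, so (2) gives

$$\mathbb E(\sigma_{T+1}^{-q}-4)^+\le5\,(32u_{T+1}+16B)\le CK^2/n .$$

For $n\ge C_1K^2$ with $C_1$ large, (S6) follows at $T+1$. ∎

### Critical fluctuations and the correlation time

*Proof of part (ii).* The bound on $\mathbb EN_t$ follows from part (i) and Lemma S1(a).

Let $\sigma_\infty=\lim_t\sigma_t$ and $F(x)=\mathbb P(\sigma_\infty<1/x)$. For $x>4$, let $\tau$ be the first time at which $\sigma_t<4/x$. Then $\mathbb P(\tau<\infty)=F(x/4)$.

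By Lemma 3, the event $\{\tau<\infty,\ N_\tau<8/x\}$ has probability at most $8/x$. If instead $N_\tau\ge8/x$, then (5) gives $\sigma_\tau\ge2/x$. In that case $\sigma_\infty<1/x$ requires $\sigma((\tau,\infty))<1/2$. Hence

$$F(x)\le8/x+2u_\infty F(x/4).$$

For large $K$ we have $u_\infty\le1/16$. Induction from $x\le4$ gives $F(x)\le16/x$. Finally, $\rho_t$ has the law of $\sigma_t$, and $\sigma_t\ge\sigma_\infty$. ∎

*Proof of part (iii).* Fix $T\ge16$. Put $q=1-1/\ln T$, $\alpha=1/n$, $\alpha_c=1/n_c$ and $m(\alpha)=\mathbb E\sigma_T^{-q}$. Integrating the tail bound of part (ii) gives, at $\alpha_c$,

$$m\le17\ln T,\qquad\mathbb E(\sigma_T^{-q}-\Lambda)^+\le1/32\quad\text{for }\Lambda=(512\ln T)^{\ln T}.$$

Couple all values of $\alpha$ through the same $U_t$, so that $\sigma_T^{-q}$ increases with $\alpha$. Both $(\sigma_T^{-q}-\Lambda)^+$ and $1-\sigma_T$ are Lipschitz functions of $\sigma_T^{-q}\ge1$, with constants $1$ and $2$ respectively. For large $K$, the hypotheses of Lemma S2 therefore hold for $\alpha\ge\alpha_c$ as long as

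$$m(\alpha)\le m(\alpha_c)+1/100.\tag{S7}$$

In that range $j\le C\ln T\,\ln\ln T$.

Since $\mathbb P(\varepsilon_t\le v)=(v/a)^\alpha$, differentiation gives

$$m'(\alpha)=\sum_{t=1}^T\mathbb E\int_{\varepsilon_t}^a\Big[\sigma_T^{-q}\big|_{\varepsilon_t\to v}-\sigma_T^{-q}\Big]\frac{dv}v .$$

Apply Lemma 1 at layer $t$ with $W=\{0\}$. Here $(1-r)/r\le v/(1-v)$. Moreover, $E_\omega X\ge\sigma_T$ and $E_\omega X\ge\frac12N_t\,\sigma((t,T])$. By concavity of $x\mapsto x^q$, the bracket is at most

$$\frac v{1-v}\,\frac{\sigma_T^{1-q}}{E_\omega X}\le\frac{2v}{1-v}\,N_t^{-q}\,\sigma((t,T])^{-q}.$$

The last two factors are independent, and $\int_0^a dv/(1-v)=K$. Also $\sum_{t\le T}t^{-q}\le e\ln T$. While (S7) holds, Lemma S2 therefore gives

$$m'(\alpha)\le2Km\sum_{t=1}^T\mathbb EN_t^{-q}\le CKj^2m^3\ln T\le CK(\ln T)^7 .$$

By continuity, (S7) persists for $\alpha-\alpha_c\le c/[K(\ln T)^7]$. Throughout this range $\theta_T\ge23/24$.

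For $\Delta\le1/2$ we have $\alpha-\alpha_c=\Delta/n\le60\Delta/K^2$. Thus $\xi_t>T$ whenever $T\ge16$ and $\ln T\le c\,(K/\Delta)^{1/7}$, which proves (iii). ∎
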